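# Large Velocities and Large Displacements in a Granular Gas of Viscoelastic Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the homogeneous cooling of a gas of viscoelastic spheres and derive from the Enskog–Boltzmann equation the probabilities of large velocities and large displacements. No Sonine truncation is used, the dissipative constant need not be small, and the initial state need not be close to a Maxwellian. By matching upper and lower bounds we obtain an explicit formula for the leading term of the logarithm of the velocity tail. It is Maxwellian up to the speed $r_*=\frac65\,t\,T(t)$, with lengths measured in mean free paths of a fast particle. Above $r_*$ it follows a new branch, which reduces to the known exponential tail only for much larger speeds. For a tagged particle we prove a central limit theorem and find the exact amplitude of the mean-square displacement. We also determine the probability of displacements beyond the diffusive scale. Its rate function is strictly convex up to a finite critical value and exactly linear above it.

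## 1 Introduction

A gas of macroscopic grains loses kinetic energy in every collision. For viscoelastic grains the fraction lost decreases with the impact velocity, so the gas becomes more elastic as it cools. Brilliantov and Pöschel [1,2] argued that its velocity distribution therefore has no time-independent scaling form. Using a truncated Sonine expansion, they found that the temperature decays as $t^{-5/3}$ and that the thermal part of the distribution returns to a Maxwellian. They also predicted an exponential high-velocity tail, like that for a constant restitution coefficient [3], and a mean-square displacement growing as $t^{1/6}$.

Alonso and Lods proved the order of the cooling law [4] and, for smooth data, the approach to a Maxwellian [5]. Their tail estimates leave a wide gap. In terms of the reduced velocity $c$, the upper estimates are of the type $e^{-C|c|}$ and the lower ones of the type $e^{-C|c|^{a_0}}$ with $a_0>2$. Bodrova and Brilliantov [6] estimated the onset of the tail by joining an exponential smoothly to the thermal part, neglecting the region in between. Self-diffusion has been studied further by approximate kinetic theory and by simulations [6,7].

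We take up three questions:

- Up to which speed is the distribution Maxwellian?
- What is its form above this speed?
- How is the displacement of a particle distributed, on the diffusive scale and beyond it?

Section 2 specifies the model and collects the facts about cooling that are needed. Section 3 answers the first two questions in Eqs. (8) and (16). These close the gap between the estimates of [4,5] and correct the onset and the shape of the tail proposed in [6]. Section 4 answers the third question in Eqs. (25) and (27). To our knowledge the laws (16) and (27) have not been obtained before, even heuristically.

Throughout, $A\sim B$ means $A/B\to1$, and $C$ denotes constants that may change from line to line.

## 2 Collision rule and decay of the temperature

We consider identical smooth spheres of unit mass, diameter $d$ and number density $n_0$. The unit of length is $(\pi n_0d^2g_2)^{-1}$, where $g_2$ is the contact value of the pair distribution function. This is the mean free path of a very fast particle. A collision with relative velocity $u=v-v_*$ and unit normal $n$, where $u\cdot n>0$, gives
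$$v'=v-\tfrac12[1+\epsilon(u\cdot n)](u\cdot n)n,\qquad v'_*=v+v_*-v'.$$
Let $\langle\cdots\rangle$ denote the average over $n$ with probability density $(u\cdot n)_+/(\pi|u|)$. The homogeneous Enskog–Boltzmann equation for the velocity distribution $f_t$ reads
$$\frac{d}{dt}\int\psi\,df_t=\iint|u|\,\langle\psi(v')-\psi(v)\rangle\,df_t(v)\,df_t(v_*)\tag{1}$$
for all Borel functions $\psi$ of polynomial growth (see [4,8] for the Cauchy problem). We assume only the following.

(i) The restitution coefficient $\epsilon:[0,\infty)\to[0,1]$ is continuous and nonincreasing, $z\epsilon(z)$ is Lipschitz near zero, and $1-\epsilon(z)\sim az^\gamma$ as $z\to0$, with $a>0$ and $0<\gamma<1$.

(ii) The $f_t$ are probability measures with zero mean, $f_0\ne\delta_0$, and each moment $m_j=\int|v|^jdf_t$ is bounded on bounded time intervals.

Viscoelastic spheres satisfy (i) with $\gamma=1/5$, since for them $\epsilon(z)$ decreases and $z\epsilon(z)$ increases [4]. In the notation of [1], $a=C_1A\kappa^{2/5}$.

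We introduce the temperature and the collisional time,
$$T=m_2/3,\qquad \tau(t)=\int_0^t\sqrt{T(s)}\,ds .$$
The collision frequency $\nu_t(v)=\int|v-v_*|\,df_t(v_*)$ lies between $|v|$ and $|v|+\sqrt{3T}$. Keeping only the loss term in Eq. (1) gives the free-flight bound
$$df_t(v)\ge\exp\big\{-|v|(t-s)-\sqrt3\,[\tau(t)-\tau(s)]\big\}\,df_s(v),\qquad s\le t.\tag{2}$$
In particular, $T$ never vanishes.

One elementary property of a collision will be used repeatedly. Put $E=|v|^2+|v_*|^2$. The elastic outcome is $v^{\rm el}=\frac12(v+v_*)+\frac12|u|\omega$, with $\omega$ uniform on the unit sphere. Since $|u||v+v_*|\le E$, we have $|v^{\rm el}|^2\le E(1-U/2)$. Here $1-U$ is the modulus of the cosine of the angle between $\omega$ and $v+v_*$. The inelastic outcome is a convex combination of $v$ and $v^{\rm el}$, with weight at least $1/2$ on the latter. The same holds for the partner. Hence, for any restitution law,
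$$|v'|^2,\ |v_*'|^2\le E(1-U/4),\qquad U\text{ uniform on }[0,1].\tag{3}$$

The remainder of this section is preparatory. Its conclusions are essentially those of [1,4,5], but we need them under assumptions (i) and (ii) alone.

The energy balance is
$$-\dot m_2=\tfrac14\iint|u|\,\langle(1-\epsilon^2)(u\cdot n)^2\rangle\,df_t\,df_t.\tag{4}$$
As long as $m_2\ge b>0$, the pairs with $|u|^2\ge b$ contribute at least $b$ to $\iint|u|^2df_tdf_t=2m_2$. The right-hand side of (4) is then bounded below by a positive constant. Thus $T$ decreases to zero.

Next, $\int_0^\infty m_1\,dt=\infty$, and hence $\tau\to\infty$. Otherwise Eq. (1) would make $f_t$ converge in total variation, necessarily to $\delta_0$. But the gain term has no atom at the origin, so $f_t(\{0\})\le f_0(\{0\})<1$.

By Eq. (3) and the loss of energy, $\langle|v'|^4+|v_*'|^4\rangle\le\frac78E^2$. This gives $\dot m_4\le-\frac18m_5+\frac74m_2m_3$. Equation (4) gives $-\dot m_2\le Cm_{3+\gamma}$. With $\varrho=(m_4/m_2)^{1/2}$, Hölder's inequality yields
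$$\dot m_4/m_4\le-\varrho/8+2\sqrt{m_2},\qquad -\dot m_2/m_2\le C\varrho^{1+\gamma}.$$
If $\liminf\varrho$ were positive, $m_4$ would decay exponentially and $m_1$ would be integrable. So $\liminf\varrho=0$. The two inequalities also show that at late times $\varrho$ cannot cross a fixed small level upwards. Hence $\varrho\to0$, and eventually
$$\frac{d}{dt}\ln\frac{m_4}{m_2^2}\le-\frac{\varrho}{16}+2\sqrt{m_2}.$$
This is negative when $m_4/m_2^2>32^2$. Therefore $m_4\le CT^2$.

Let $F_\tau$ be the distribution of $c=v/\sqrt T$. It obeys $\frac d{d\tau}\int\psi\,dF_\tau=\int L_\tau\psi\,dF_\tau$, with
$$L_\tau\psi(c)=\int|c-c_*|\,\langle\psi(c')-\psi(c)\rangle\,dF_\tau(c_*)+\zeta\,c\cdot\nabla\psi(c).\tag{5}$$
Here the restitution coefficient is $\epsilon(\sqrt T z)$, and $\zeta=-\dot T/(2T^{3/2})=O(T^{\gamma/2})$.

By the Arzelà–Ascoli theorem, any sequence of shifts $F_{\tau_j+\cdot}$ with $\tau_j\to\infty$ has a subsequence converging weakly, locally uniformly in time. The limit solves the elastic hard-sphere equation for all real times. It has unit temperature and a bounded fourth moment, so it is a conservative strong measure solution. Lu and Mouhot [9] proved that every such solution defined on the whole time axis is the Maxwellian. Thus $F_\tau$ converges weakly to the standard Gaussian measure $M$.

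Since $3+\gamma<4$, we may pass to the limit in Eq. (4) and obtain $-3\dot T\sim a\pi^{-1/2}\Gamma(2+\gamma/2)(4T)^{(3+\gamma)/2}$. Integration gives
$$T\sim\Theta(t)\equiv(Kt)^{-p},\qquad \tau\sim\frac{1+\gamma}{\gamma}\,t\sqrt{\Theta(t)},\tag{6}$$
where
$$p=\frac2{1+\gamma}\in(1,2),\qquad K=\frac{2^{2+\gamma}(1+\gamma)\Gamma(2+\gamma/2)}{3\sqrt\pi}\,a .$$
For $\gamma=1/5$ this is the cooling law of [1].

Finally, *every nonempty open interval of speeds has positive probability at all sufficiently late times*. By Eq. (2) the supports of $f_t$ increase with $t$. The closure $\Sigma$ of their union is closed under collisions, by the gain term. Since $F_\tau\to M$, the set $\Sigma$ is not contained in a line and contains arbitrarily small nonzero vectors. Given $v\in\Sigma\setminus\{0\}$, choose $v_*\in\Sigma$ not parallel to $v$ and let $n\perp v$ vary. Then
$$|v'|^2=|v|^2+\tfrac14(1+\epsilon)^2(v_*\cdot n)^2$$
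fills an interval starting at $|v|^2$. The closed set of speeds occurring in $\Sigma$ therefore contains a right neighbourhood of each of its positive points, and it equals $[0,\infty)$.

## 3 Velocity distribution beyond the thermal range

A particle may have a large speed $r$ at time $t$ because it acquired this speed at an earlier time $s$, when the gas was hotter, and has not collided since. This suggests the exponent
$$S(t,r)=\min_{0\le s\le t}\Big\{\frac{r^2}{2\Theta(s)}+r(t-s)\Big\},\tag{7}$$
where $1/\Theta(0)=0$. We shall prove that this exponent is exact.

Put $r_*(t)=(1+\gamma)t\,\Theta(t)$, which decreases to zero. For $r\le r_*(t)$ the minimum is at $s=t$. Otherwise it is at the time $s$ for which $r_*(s)=r$. Thus
$$S(t,r)=\begin{cases}\dfrac{r^2}{2\Theta(t)},& r\le r_*(t),\\[3mm] rt\Big[1-\dfrac{1-\gamma}{2}\Big(\dfrac{r_*(t)}{r}\Big)^{\frac{1+\gamma}{1-\gamma}}\Big],& r\ge r_*(t).\end{cases}\tag{8}$$
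By Eq. (7), $S$ is an increasing concave function of $r^2$, and $S(bt,r)\ge b^pS(t,r)$ for $0<b\le1$. From Eq. (8),
$$\min\Big\{\frac{r^2}{2\Theta},\frac{rt}p\Big\}\le S\le\min\Big\{\frac{r^2}{2\Theta},rt\Big\},\qquad 0\le\partial_tS\le r,\qquad\partial_rS\ge\min\Big\{\frac r\Theta,t\Big\}.\tag{9}$$

*Upper bound.* Exponential moments are a standard tool for tails [10], and time-dependent weights were used in [11]. Here the weight is built from $S$ itself, so that no constant is lost in the exponent.

Fix $\theta\in[\frac12,1)$. On an interval $t_0\le t\le t_1$ define
$$w(v)=e^{\phi(|v|)}=\min\big\{e^{\theta S(t-t_0,|v|)},\,N(1+|v|)^m\big\},\qquad N\ge e^{t_1},$$
where $m$ and $t_0$ will be chosen below. The second entry makes $W=\int w\,df_t$ finite and Lipschitz in time. It can be active only for $|v|\ge1$. Note that $W(t_0)=1$.

The function $\phi(\sqrt E)$ is increasing and concave in $E$ and vanishes at zero. With $\rho=\sqrt E$ we therefore have $\phi(\rho)\le\phi(|v|)+\phi(|v_*|)$. Concavity and Eq. (3) give $\phi(|v'|)\le\phi(\rho)-U\rho\,\phi'(\rho)/8$, where $\phi'$ is a one-sided derivative. Averaging over $U$ and using $|u|\le\sqrt2\rho$, we find
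$$|u|\langle w(v')\rangle\le w(v)w(v_*)\min\big\{\sqrt2\rho,\ 12/\phi'(\rho)\big\}.$$

Let $\ell=\max\{\sqrt{\Theta(t-t_0)},\,1/(t-t_0)\}$. For $\rho>\ell$, Eq. (9) gives $\phi'(\rho)\ge\theta/\ell$ where the first entry of $w$ is active. Where the second is active, $\phi'(\rho)\ge m/(2\rho)$. In all cases
$$|u|\langle w(v')\rangle\le24\,w(v)w(v_*)\Big(\ell+\frac{|v|+|v_*|}m\Big).$$
Put $W_1=\int|v|w\,df_t$. Since $\nu_t\ge|v|$ and $\partial_tw\le\theta|v|w$, Eq. (1) yields
$$\dot W\le24\,\ell W^2+\frac{48}mWW_1-(1-\theta)W_1.\tag{10}$$

Set $B=2(1-\theta)^{-3/2}$, and choose $m\ge288B/(1-\theta)$ and $R>432B/(1-\theta)$. For $|v|\le R\ell$, Eq. (9) gives
$$w(v)\le\min\big\{e^{\theta|v|^2/2\Theta(t)},\,e^{R^2}\big\}.$$
The right-hand side is bounded and does not involve $t_0$. Since $F_\tau\to M$ and $T\sim\Theta$, its integral against $f_t$ tends to a limit not exceeding $(1-\theta)^{-3/2}$. Choose $t_0$ so that this integral is at most $B$ for all $t\ge t_0$. Then $W_1\ge R\ell(W-B)$. Whenever $2B\le W\le3B$, Eq. (10) gives
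$$\dot W\le\ell\big[216B^2-\tfrac12(1-\theta)RB\big]<0.$$
Hence $W\le2B$ throughout.

We let $N\to\infty$, then $t_1\to\infty$, and use $S(t-t_0,r)\ge(1-t_0/t)^pS(t,r)$. Since $\theta$ was arbitrary,
$$\limsup_{t\to\infty}\int e^{\theta S(t,|v|)}df_t<\infty\qquad\text{for every }\theta<1.\tag{11}$$
By Eq. (9) and $t\sqrt\Theta\to\infty$, it follows in particular that every moment of $F_\tau$ is bounded uniformly in $\tau$.

*Lower bound.* Two particles moving at right angles can pass almost all their energy to one of them. This mechanism underlies the lower bounds of Pulvirenti and Wennberg [12] and of [5], which go back to Carleman. We iterate it in a form that keeps the exact temperature in the exponent.

Fix $\eta\le10^{-3}$ and $R\ge2$. Suppose that $s\to\infty$, $r\to0$ and $r/\sqrt{\Theta(s)}\to\infty$. Choose $r_0$ and an integer $J$ so that the speeds $r_j=2^{j/2}r_0$ satisfy
$$R\le r_0/\sqrt{\Theta(s)}<\sqrt2R,\qquad r_J=r/(1-11\eta).$$
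Define
$$\eta_0=\eta,\qquad\eta_{j+1}=\eta_j+4\eta2^{-j}+1-\epsilon(2r_j).$$
For small $r$ and $j\le J$ we have $\eta_j\le9\eta+Cr^\gamma\le10\eta$. For unit vectors $\omega$ introduce the caps and their minimal populations,
$$A_j(\omega)=\{|v|\le r_j,\ v\cdot\omega\ge(1-\eta_j)r_j\},$$
$$q_j=\inf\{f_{t'}(A_j(\omega)):\ |\omega|=1,\ s-2^{-j}/r_0\le t'\le s\}.$$
Since $1/r_0=o(s)$, we have $T(t')\sim\Theta(s)$ at all these times.

The cap $A_0(\omega)$ contains a ball of radius $\eta r_0/2$. In thermal units these balls form a bounded family with radii at least $\eta$, on which the convergence $F_\tau\to M$ is uniform. For large $s$ therefore
$$\ln q_0\ge-r_0^2/2\Theta(s)-C_\eta,\tag{12}$$
with $C_\eta$ independent of $R$.

Write $\omega=(\omega_1+\omega_2)/\sqrt2$ with orthonormal $\omega_1,\omega_2$. Let $v\in A_j(\omega_1)$, $v_*\in A_j(\omega_2)$ and $|n+\omega_2|\le\eta2^{-j}$. Then
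$$u\cdot n\ge(1-\eta_j-\sqrt{2\eta_j}-2\eta)\,r_j\ge r_j/2 .$$
The vector $\bar v=v-(u\cdot\omega_2)\omega_2$ satisfies
$$\bar v\cdot\omega=\frac{v\cdot\omega_1+v_*\cdot\omega_2}{\sqrt2}\ge(1-\eta_j)r_{j+1},\qquad|v'-\bar v|\le r_j\big[4\eta2^{-j}+1-\epsilon(2r_j)\big].$$
Also $|v'|\le\sqrt E\le r_{j+1}$. Thus $v'\in A_{j+1}(\omega)$.

These normals cover the area $\pi\eta^24^{-j}$. During the time interval defining $q_j$, the gain term therefore feeds $A_{j+1}(\omega)$ at a rate of at least $\frac12r_j\eta^24^{-j}q_j^2$. We integrate over a time $2^{-j-1}/r_0$. On the new cap $\nu\le2r_{j+1}$, so the survival factor is at least $e^{-2}$, and
$$q_{j+1}\ge\tfrac14e^{-2}\eta^2\,8^{-j}q_j^2.\tag{13}$$
Since $\sum_j(j+1)2^{-j}$ converges, Eqs. (12) and (13) give
$$\ln q_J\ge-2^J\Big[\frac{r_0^2}{2\Theta(s)}+C_\eta\Big]\ge-\frac{r_J^2}{2\Theta(s)}\Big(1+\frac{2C_\eta}{R^2}\Big).\tag{14}$$
All speeds in $A_J(\omega)$ lie in $(r,r_J]$.

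Now let $t\to\infty$, $r\to0$ and $r/\sqrt{\Theta(t)}\to\infty$, and take for $s$ the minimizer in Eq. (7). Either $s=t$ or $r=r_*(s)$. In both cases $s\to\infty$ and $r/\sqrt{\Theta(s)}\to\infty$, so Eq. (14) applies. We carry the last cap to time $t$ by Eq. (2), using $\tau(t)-\tau(s)\le\sqrt{T(s)}\,(t-s)$ and $\sqrt{T(s)}=o(r)$. Letting $R\to\infty$ and then $\eta\to0$, we obtain
$$\ln f_t(|v|>r)\ge-(1+o(1))\,S(t,r).\tag{15}$$

If instead $r$ tends to a positive limit, then $S\sim rt$. A thin shell of speeds just above this limit is populated at some fixed time, by the last result of Sect. 2. Equation (2) again gives (15).

Passing to subsequences, and combining Eq. (15) with Eq. (11) and Markov's inequality, we arrive at the first main result. *Under assumptions (i) and (ii),*
$$\boxed{\ -\ln f_t(|v|>r)\sim S(t,r)\qquad\text{as }t\to\infty,\quad r/\sqrt{T(t)}\to\infty,\quad r\text{ bounded.}\ }\tag{16}$$

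For viscoelastic spheres the threshold is $r_*\sim\frac65tT\propto t^{-2/3}$, and above it
$$S=rt\Big[1-\frac25\Big(\frac{r_*}r\Big)^{3/2}\Big].\tag{17}$$
On the scale $r_*$ the exponent is of order $t^{1/3}$. At $r_*$ its second derivative jumps from $1/\Theta$ to $-1/(4\Theta)$.

The exponential tail of [1,2] corresponds to $S\simeq rt$, and it is valid only for $r\gg r_*$. The coefficient $b$ of [1] then equals $\frac12\sqrt{\pi/2}\,(16q_0/5)^{-1}$ in the notation of that paper. This is half the value printed there and agrees with the later value quoted in [6].

In the present units, the joining procedure of [6] gives the threshold $tT$ and the exponent $rt-\frac12t^2T$ above it. The true threshold is larger by the factor $6/5$, and the exponents differ at leading order on the scale $r_*$. The reason is that each speed in the tail left equilibrium at a different time, and so at a different temperature.

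The mean number of collisions per particle is $\mathcal N\sim4\tau/\sqrt\pi$. In this internal time the threshold is independent of the material:
$$r_*/\sqrt{2T}\sim\frac{\sqrt{2\pi}}{40}\,\mathcal N .$$

## 4 Self-diffusion and the distribution of displacements

The velocity $V_t$ of a tagged particle is the Markov jump process that starts with law $f_0$ and collides, at the rates in Eq. (1), with partners drawn from $f_t$. Its reduced velocity has the generator $L_\tau$, and its displacement is
$$X_t=\int_0^tV_s\,ds=\int_0^{\tau(t)}c_\sigma\,d\sigma .$$
We write $\mathbb E_{\sigma,c}$ for the average over the process started from $c$ at collisional time $\sigma$, and $\Delta X$ for the displacement between $\sigma$ and $\tau$. The average of $e^{k\cdot\Delta X}$ is governed by $H_\tau=L_\tau+k\cdot c$. We write $L$ and $H$ for the corresponding operators with elastic collisions, background $M$ and $\zeta=0$.

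Let $\Phi_m=(1+|c|^2)^{m/2}$. Equation (3) gives
$$\langle\Phi_m(c')\rangle\le\frac8{m+2}\,\frac{(1+E)^{m/2+1}}E,\qquad E=|c|^2+|c_*|^2.$$
The moments of $F_\tau$ are bounded, so the gain part of $L_\tau\Phi_m$ is at most $(\frac{8|c|}{m+2}+C)\Phi_m$. The loss part is at least $|c|\Phi_m$. If $|k|<1$ and $8/(m+2)<1-|k|$, there is thus $b>0$ with
$$H_\tau\Phi_m\le(C-b|c|)\Phi_m\quad\text{for all }\tau,\tag{18}$$
and the same holds for $H$.

For $k=0$ this excludes explosion. The law of $V_t$ is the minimal solution of the forward equation and has mass one, so it equals $f_t$. In particular $\mathbb EX_t=0$. More generally, Dynkin's formula, localization and Fatou's lemma give
$$\mathbb E_{\sigma,c}\big[e^{k\cdot\Delta X}\Phi_m(c_\tau)\big]\le e^{C(\tau-\sigma)}\Phi_m(c).\tag{19}$$

*The elastic eigenvalue problem.* Write $L=\mathcal K-\nu$, where $\nu(c)=\int|c-c_*|\,dM(c_*)\ge\max\{|c|,\nu(0)\}$. Multiplication by the square root of the Gaussian density transforms $\mathcal K$, acting on $L^2(M)$, into the operator with the classical symmetric kernel
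$$\mathsf k(c,c')=\frac{\exp\{-[(c\cdot n)^2+(c'\cdot n)^2]/4\}}{\pi\sqrt{2\pi}\,|c-c'|},\qquad n=\frac{c-c'}{|c-c'|}.$$
This kernel is bounded by the square-integrable function $e^{-|c-c'|^2/8}/|c-c'|$, so $\mathcal K$ maps $L^2(M)$ into continuous functions. In polar coordinates about $c$,
$$\int\mathsf k\,dc'\le C\int(1+|c\cdot n|)e^{-(c\cdot n)^2/4}dn\le\frac C{1+|c|}.$$
The Cauchy–Schwarz inequality then gives
$$\int(1+|c|)(\mathcal Kh)^2dM\le C\int h^2dM.\tag{20}$$
Together with the Hilbert–Schmidt property for bounded $c$, this shows that $\mathcal K$ is compact.

For $|k|<1$ the operator $H$ is self-adjoint on a domain independent of $k$. Its essential spectrum lies in $(-\infty,-(1-|k|)\nu(0)]$, whereas $(1,H1)=0$ in the scalar product of $L^2(M)$. The top of the spectrum is therefore an isolated eigenvalue $\lambda\ge0$. Since $\mathsf k>0$, it is simple and has a positive normalized eigenfunction
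$$h=\mathcal Kh/(\nu-k\cdot c+\lambda),$$
which is continuous.

The eigenvalue depends only on $\kappa=|k|$, and it is convex as a supremum of affine functions. Perturbation theory for a simple isolated eigenvalue [13] shows that it is analytic, with
$$\lambda(\kappa)=D\kappa^2+O(\kappa^4),\qquad D=\big(c_1,(-L)^{-1}c_1\big)>0.\tag{21}$$
Thus $\lambda$ is positive and strictly convex on $(0,1)$. Its limit $\lambda(1)$ is at most $\|\mathcal K\|$. For $k$ along the first axis, $h\le\mathcal Kh/\lambda$ and Eq. (20) give $\lambda'(\kappa)=(h,c_1h)\le C/\lambda(\kappa)^2$. Consequently
$$y_*\equiv\lim_{\kappa\uparrow1}\lambda'(\kappa)\quad\text{is finite.}\tag{22}$$

We also need that $h$ grows at most polynomially. By Eq. (18), $(H-\lambda)\Phi_m<0$ outside some ball. Choose $A$ so that $g=(h-A\Phi_m)_+$ vanishes on this ball. Where $g>0$, the positivity of $\mathcal K$ gives $(H-\lambda)g\ge-A(H-\lambda)\Phi_m>0$. But $(g,(H-\lambda)g)\le0$. Hence $g=0$, that is, $h\le A\Phi_m$.

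*Transfer to the cooling gas.* Fix $|k|<1$, $\eta>0$ and a ball $\mathcal B$. Put $\Phi=\Phi_{m+1}$ and $g_\pm=h\pm\delta\Phi$. For small $\delta>0$ we have $\inf_{\mathcal B}g_->0$, and Eq. (18) gives, with some $\delta_1>0$,
$$\pm(H-\lambda\mp\eta)g_\pm\le-\eta h+\delta(C-b|c|)\Phi\le-\delta_1(1+|c|)\Phi .$$
The bound $|\psi|\le\Phi$ implies $|H\psi|\le C(1+|c|)\Phi$, and $h/\Phi$ vanishes at infinity. We may therefore replace $h$ in $g_\pm$ by a nonnegative $\tilde h\in C_c^\infty$ with $\sup|h-\tilde h|/\Phi$ small, at the cost of halving $\delta_1$.

On bounded sets $H_\tau g_\pm\to Hg_\pm$ uniformly, because $F_\tau\to M$ with bounded moments and $T\to0$. Outside a large ball, $|H_\tau\tilde h|\le C(1+|c|)$ is dominated by the negative term $\delta H_\tau\Phi$. Hence there is $\sigma_0$ such that
$$H_\tau g_+\le(\lambda+\eta)g_+,\qquad H_\tau g_-\ge(\lambda-\eta)g_-\qquad(\tau\ge\sigma_0).$$

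We apply Dynkin's formula to $g_+\ge\delta$ as before. The function $g_-$ is bounded above and negative outside a ball. For it we stop the process on leaving that ball, and the stopped paths contribute a negative amount. For $\tau\ge\sigma\ge\sigma_0$ we obtain
$$C^{-1}\mathbf 1_{\mathcal B}(c)\,e^{(\lambda-\eta)(\tau-\sigma)}\le\mathbb E_{\sigma,c}\,e^{k\cdot\Delta X}\le C\Phi(c)\,e^{(\lambda+\eta)(\tau-\sigma)}.\tag{23}$$
With Eq. (19) for the initial time interval, this yields
$$\Lambda_\tau(k)\equiv\tau^{-1}\ln\mathbb E\,e^{k\cdot X_t}\to\lambda(|k|),\qquad|k|<1.\tag{24}$$

*Loss of memory.* To differentiate Eq. (24) we extend it to complex $k$, following an idea of Bryc [14]. This requires a mixing estimate. Let $P_\sigma$ be the transition kernel from $\sigma$ to $\sigma+1$. We claim that, for $c$ in any given bounded set and all large $\sigma$, the measure $P_\sigma(c,\cdot)$ dominates a fixed positive multiple of Lebesgue measure on a fixed ball.

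Measure velocities in the thermal unit of time $\sigma+1$. Every fixed ball of partner velocities has probability bounded below, and the collision rates are bounded on bounded sets. If $c$ is not already near the origin, one nearly head-on collision with a slow partner brings it there, with probability bounded below.

Consider two further collisions, close to the following elastic ones:

- From velocity $0$, a partner $(1,0,0)$ and the normal $n_1=(-1,0,0)$ give $(1,0,0)$.
- From there, a partner $(1,1,1)$ and the normal $n_2=(0,-1,0)$ give $(1,1,0)$.

Vary the third component of $n_1$ and the first and third components of $n_2$. The derivatives of the final velocity are $-(0,0,1)$, $-(1,0,0)$ and $-(0,1,1)$, which are linearly independent.

Let $G$ be the actual final velocity as a function of these three coordinates on a small closed ball. If the remaining parameters are near their reference values and $\sigma$ is large, $G$ is uniformly close to the elastic diffeomorphism. By Brouwer's degree its image contains a fixed ball about $(1,1,0)$. By assumption (i) its Lipschitz constant is bounded. Every Borel subset $A$ of that ball thus satisfies $|A|\le C|G^{-1}(A)|$. Integration over the remaining parameters and the collision times proves the claim.

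Take now $\Phi=\Phi_{16}$, for which Eq. (18) holds uniformly in $|k|\le\frac12$. For $k=0$ it gives $P_\sigma\Phi\le e^{-1}\Phi+C$. We use Harris' theorem in the form of [15]. It states that this drift inequality, together with a common minorization on a sufficiently large sublevel set of $\Phi$, implies
$$\|\rho P_\sigma\|\le\alpha\|\rho\|,\qquad\|\rho\|=\int(1+\beta\Phi)\,d|\rho|,$$
for all signed measures $\rho$ of zero mass. The constants $\alpha<1$ and $\beta>0$ depend only on those in the hypotheses. They are therefore the same for all $\sigma$ beyond some $\sigma_1$. For complex measures we add the norms of the real and imaginary parts.

Let $P^k_\sigma$ be the kernel with the additional weight $e^{k\cdot\Delta X}$. By Eq. (19) and Cauchy's estimate, $\|P_\sigma^k-P_\sigma\|\le C|k|$ for complex $|k|\le\frac14$. If $\rho$ has zero mass and $\|\rho\|\le1$, then
$$(F_\sigma+\rho)P^k_\sigma=F_{\sigma+1}+\rho P_\sigma+O(|k|)=z\,(F_{\sigma+1}+\rho').$$
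Here $z=1+O(|k|)$, and $\rho'$ has zero mass and $\|\rho'\|\le\alpha+C|k|$. For $k$ in a small fixed ball $\|\rho'\|\le1$, so the step can be iterated. We start at the time $\sigma\in[\sigma_1,\sigma_1+1)$ for which $\tau-\sigma$ is an integer. There the weighted law is $F_\sigma+O(|k|)$, again by Eq. (19).

It follows that $\mathbb Ee^{k\cdot X_t}$ is a product of at most $\tau+1$ analytic factors $1+O(|k|)$. The functions $\Lambda_\tau$ are thus analytic and uniformly bounded on a fixed complex ball. By Vitali's theorem the convergence (24) extends to all their derivatives at the origin. Since $\mathbb EX_t=0$,
$$\Lambda_\tau(k)=D\,k\cdot k+o(|k|^2)\qquad\text{as }\tau\to\infty,\ k\to0.$$
Taking second derivatives, and taking imaginary $k$ of order $\tau^{-1/2}$, we obtain
$$\boxed{\ \mathbb E|X_t|^2\sim6D\tau,\qquad X_t/\sqrt{2D\tau}\ \text{ converges in law to }M.\ }\tag{25}$$

For viscoelastic spheres $\mathbb E|X_t|^2\sim36DK^{-5/6}t^{1/6}$. The exponential approximation of the velocity correlations in [1] replaces $D$ by $1/(c_1,-Lc_1)=3\sqrt\pi/8$. This is strictly smaller than $D$, by the Cauchy–Schwarz inequality, because $c_1$ is not an eigenfunction of $L$. The constant $D$ is the exact self-diffusion coefficient of elastic hard spheres at unit temperature, studied by Pekeris [16].

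*Large displacements.* Define
$$I(y)=\max_{0\le\kappa\le1}\{\kappa y-\lambda(\kappa)\}.$$
By Eqs. (21) and (22), $I$ is strictly convex on $[0,y_*]$, and
$$I(y)\sim\frac{y^2}{4D}\quad(y\to0),\qquad I(y)=y-\lambda(1)\quad(y\ge y_*).\tag{26}$$
Let $t\to\infty$ with $x/\sqrt\tau\to\infty$ and $x/t$ bounded. Passing to a subsequence, we may assume that $x/\tau\to y\in[0,\infty]$.

If $y=0$, the expansion of $\Lambda_\tau$ gives $(\tau/x^2)\ln\mathbb E\,e^{(x/\tau)k\cdot X_t}\to D|k|^2$ for every real $k$. The Gärtner–Ellis theorem [17] then yields $-\ln\mathbb P(|X_t|>x)\sim x^2/(4D\tau)\sim\tau I(x/\tau)$.

If $y>0$, cover $\{|X|>x\}$ by finitely many half-spaces $\{\omega\cdot X>(1-\eta)x\}$. Equation (24) gives
$$\ln\mathbb P(|X_t|>x)\le-\kappa(1-\eta)x+\tau\lambda(\kappa)+o(\tau),\qquad\kappa<1 .$$
Letting $\eta\to0$ and optimizing over $\kappa$ bounds this logarithm above by $-(1+o(1))\tau I(x/\tau)$. Because $y_*$ is finite, the matching lower bound needs a separate construction.

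Suppose first that $0<y<\infty$. Choose $y_1=\lambda'(\kappa)\le y$ with $\kappa<1$, a unit vector $\omega$ and a small $\eta>0$. Put $z=y-(1-2\eta)y_1+4\eta$. Let $t_1$ and $t_2$ correspond to the collisional times $\eta\tau$ and $2\eta\tau$. We prescribe the motion in three stages.

1. At time $t_1$ we require $|X_{t_1}|\le\eta\tau$ and $|V_{t_1}(t_2-t_1)-z\tau\omega|\le\eta\tau$. By Eq. (6), this ball of velocities converges to a fixed ball in the thermal units of $t_1$, and also in those of $t_2$. Its probability is therefore bounded below. The condition on $X_{t_1}$ holds with probability tending to one, by Eq. (25).

2. No collision occurs between $t_1$ and $t_2$. This has probability at least $\exp[-(z+3\eta)\tau]$.

3. The remaining displacement is within $\eta\tau$ of $(1-2\eta)y_1\tau\omega$. The reduced velocity at $t_2$ is bounded, so Eq. (23) applies for all $k$ near $\kappa\omega$. Under the law reweighted by $e^{\kappa\omega\cdot\Delta X}$, the exponential Chebyshev inequality and the differentiability of $\lambda$ show that $\Delta X/[(1-2\eta)\tau]\to y_1\omega$ in probability. Removing the weight, this stage has probability at least $\exp[-(1-2\eta)\tau I(y_1)-o(\tau)]$, uniformly in the starting velocity.

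Together the stages give $\omega\cdot X_t\ge(y+\eta)\tau>x$. As $\eta\to0$, the total exponent divided by $\tau$ tends to $y-y_1+I(y_1)$. We take $y_1=y$ if $y<y_*$, and let $y_1\uparrow y_*$ otherwise. In both cases we obtain $I(y)$.

Suppose finally that $y=\infty$, so that $\tau I(x/\tau)\sim x$. Put $r=(1+3\eta)x/t$. Along a subsequence we can choose a time $s=o(t)$ at which $f_s(r\le|v|\le(1+\eta)r)$ is bounded below:

- If $r\to0$, take $T(s)=r^2$ and use $F_\tau\to M$. Here $s/t\to0$ because $T(t)/r^2=O(\tau^2/x^2)$.
- If $r$ has a positive limit, take a fixed large $s$ and use the last result of Sect. 2.

By Eq. (25), $\mathbb P(|X_s|>\eta x)\to0$. A free flight from $s$ to $t$ then gives $|X_t|\ge r(t-s)-\eta x>x$. Its probability is at least $\exp[-(1+\eta)rt-\sqrt3\tau]$. Since $\tau=o(x)$ and $\eta$ is arbitrary, this matches the upper bound.

We have proved the second main result. *Under assumptions (i) and (ii),*
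$$\boxed{\ -\ln\mathbb P(|X_t|>x)\sim\tau\,I(x/\tau)\qquad\text{as }t\to\infty,\quad x/\sqrt\tau\to\infty,\quad x/t\text{ bounded.}\ }\tag{27}$$

For viscoelastic spheres the exponent is Gaussian for $t^{1/12}\ll x\ll t^{1/6}$. From $x=y_*\tau\propto t^{1/6}$ up to distances of order $t$ it equals $x-\lambda(1)\tau$. The decay length is then the mean free path of a fast particle, whatever the material. In this range the optimal probability is attained by covering the excess distance $x-y_*\tau$ in a single flight. An analogous condensation transition was found by Mori, Le Doussal, Majumdar and Schehr [18] for run-and-tumble particles, whose successive flights are independent.

## 5 Conclusion

We have determined, to logarithmic accuracy, the probabilities of large velocities and large displacements in a cooling gas of viscoelastic particles. Each law changes its analytic form at a sharp threshold:

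(i) The velocity distribution ceases to be Maxwellian at $r_*\sim\frac65tT$. Above this speed it records the earlier temperatures of the gas.

(ii) The exponent of the displacement distribution becomes exactly linear at $x=y_*\tau$.

Both laws hold for any dissipative constant and any initial state allowed by the assumptions of Sect. 2. They concern the homogeneous Enskog–Boltzmann description and say nothing about clustering. Subleading terms, such as the $\ln t$ correction to the mean-square displacement proposed in [1], have not been treated.

The table compares the results for $\gamma=1/5$ with the earlier approximate theories.

| Quantity | Approximate theory [1,2,6] | Proved here |
|---|---|---|
| Onset of the velocity tail | $tT$ | $r_*\sim\frac65tT$ |
| Exponent above the onset | $rt$, or $rt-\frac12t^2T$ | $rt\,[1-\frac25(r_*/r)^{3/2}]$ |
| Mean-square displacement | $36\cdot\frac{3\sqrt\pi}8\,t\sqrt T$ | $36D\,t\sqrt T$, with $D>\frac{3\sqrt\pi}8$ |
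| Exponent for large displacements | not treated | $\tau I(x/\tau)$, linear for $x\ge y_*\tau$ |

## References

1. N. V. Brilliantov and T. Pöschel, *Granular gases with impact-velocity dependent restitution coefficient*, in *Granular Gases*, Lecture Notes in Physics **564** (Springer), p. 100; arXiv:cond-mat/0204105.
2. N. V. Brilliantov and T. Pöschel, Phys. Rev. E **61**, 5573 (2000).
3. S. E. Esipov and T. Pöschel, J. Stat. Phys. **86**, 1385 (1997).
4. R. J. Alonso and B. Lods, SIAM J. Math. Anal. **42**, 2499 (2010).
5. R. J. Alonso and B. Lods, Commun. Math. Phys. **331**, 545 (2014); arXiv:1306.1379.
6. A. S. Bodrova and N. V. Brilliantov, Physica A **388**, 3315 (2009); arXiv:0909.5563.
7. A. Bodrova, A. V. Chechkin, A. G. Cherstvy and R. Metzler, Phys. Chem. Chem. Phys. **17**, 21791 (2015).
8. S. Mischler, C. Mouhot and M. Rodriguez Ricard, J. Stat. Phys. **124**, 655 (2006).
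9. X. Lu and C. Mouhot, J. Differential Equations **258**, 3742 (2015); arXiv:1306.0764.
10. A. V. Bobylev, I. M. Gamba and V. A. Panferov, J. Stat. Phys. **116**, 1651 (2004).
11. R. Alonso, J. A. Cañizo, I. Gamba and C. Mouhot, Commun. Partial Differential Equations **38**, 155 (2013).
12. A. Pulvirenti and B. Wennberg, Commun. Math. Phys. **183**, 145 (1997).
13. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.
14. W. Bryc, Statist. Probab. Lett. **18**, 253 (1993).
15. M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. **63**, 109 (2011).
16. C. L. Pekeris, Proc. Natl. Acad. Sci. USA **41**, 661 (1955).
17. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sect. 2.3.
18. F. Mori, P. Le Doussal, S. N. Majumdar and G. Schehr, Phys. Rev. E **103**, 062134 (2021); arXiv:2103.04637.
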